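\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Nf}{N_{\mathrm{factor}}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Kahn--Lov\'{a}sz-type inequality\\ for graph factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Lee recently proved an asymptotically sharp bound on the number of $F$-factors in a graph with given degrees, for every Hamiltonian graph $F$. We give a one-page proof of this theorem, with an explicit constant. It analyses a random greedy process using only the concavity of the logarithm, and does not rely on the Br\'{e}gman--Minc inequality or any other bound on the number of matchings.

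    The same argument works for perfect matchings in multigraphs, and so also recovers Lee's Kruskal--Katona-type bounds. We also observe that his conjectured extension to connected graphs with a perfect fractional matching fails for a tree on twelve vertices.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Minc~\cite{Minc} conjectured, and Br\'{e}gman~\cite{Bregman} proved, that a $0$--$1$ matrix with positive row sums $d_1,\dots,d_n$ has permanent at most $\prod_i (d_i!)^{1/d_i}$. This bounds the number of perfect matchings of a bipartite graph by a function of the degrees on one side. Short proofs were later found by Schrijver~\cite{Schrijver}, using induction, and by Radhakrishnan~\cite{Radhakrishnan}, using entropy.

An \emph{$F$-factor} of a graph $G$ is a spanning subgraph made of vertex-disjoint copies of $F$. Write $\Nf(F;G)$ for the number of these, so that $\Nf(K_2;G)$ counts perfect matchings. In unpublished work, Kahn and Lov\'{a}sz removed the bipartiteness assumption from Br\'{e}gman's theorem. Proofs were published by Alon and Friedland~\cite{Alon-Friedland} and by Cutler and Radcliffe~\cite{Cutler-Radcliffe}, among others.

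\begin{theorem}[Kahn--Lov\'{a}sz]\label{thm:KL}
    If $G$ has no isolated vertex, then
    $$
        \Nf(K_2;G)\leq \prod_{v\in V(G)} (d_G(v)!)^{\frac{1}{2d_G(v)}}.
    $$
\end{theorem}

Lee~\cite{Lee} extended an asymptotic form of Theorem~\ref{thm:KL} from $K_2$ to all Hamiltonian graphs. His proof, the only one we know of, derives the extension from the Br\'{e}gman--Minc inequality in several stages. The purpose of this paper is to give a direct and much shorter proof.

\subsection{Main results}\label{subsec:results}

The following is Lee's main theorem~\cite[Theorem~1.4]{Lee}, with an explicit value in place of his unspecified constant $C(F,\ve)$. As in~\cite{Lee}, an edge counts as a cycle of length two.

\begin{theorem}\label{thm:main}
    Let $F$ be a Hamiltonian graph on $\ell\geq 2$ vertices, let $\ve>0$, and put $C=\ell^2(1+1/\ve)$. Then every graph $G$ on $n$ vertices satisfies
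    \begin{equation}\label{eq:main}
        \Nf(F;G)\leq \left((1+\ve)\frac{\ell}{|\Aut(F)|}\right)^{\frac{n}{\ell}}\cdot\left(\prod_{v\in V(G)}\frac{d_G(v)+C}{e}\right)^{1-\frac{1}{\ell}}.
    \end{equation}
\end{theorem}

With little extra work we also obtain Lee's bounds in terms of the number of edges~\cite[Corollary~1.6 and Theorem~1.7]{Lee}.

\begin{theorem}\label{thm:edges}
    Let $F$ be a connected graph on $f$ vertices that is spanned by one cycle, or by two vertex-disjoint cycles of the same length. For each $\ve>0$ there is $K>0$ such that every graph $G$ with $n$ vertices and $m\geq Kn$ edges satisfies
    $$
        \Nf(F;G)\leq \left(\frac{f}{|\Aut(F)|}\right)^{\frac{n}{f}}\cdot\left((1+\ve)\frac{2m}{en}\right)^{\left(1-\frac{1}{f}\right)n}.
    $$
\end{theorem}

Disjoint unions of large cliques show that both theorems are asymptotically best possible~\cite[Section~3]{Lee}.

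\subsection{High-level overview}\label{subsec:overview}

Like Lee, we pass from $F$ to a spanning cycle and count embeddings of a cycle factor. Lee then splits $V(G)$ into $\ell$ classes, applies the Br\'{e}gman--Minc inequality between all but one pair of consecutive classes, and averages over the omitted pair. Stirling's formula and H\"{o}lder's inequality lead to a sum over all partitions. Bounding that sum is the hardest part of his proof, and requires a count of digraphs of out-degree one, weighted according to their number of components~\cite[Lemmas~4.4 and~4.5]{Lee}.

We need none of these steps. We build the cycles one after another, starting each at a random unused vertex and repeatedly moving to a random unused neighbor. The probabilities of the outcomes sum to one, so there are few embeddings if a typical embedding offers few choices along the way. Now, a uniformly random embedding lists its cycles in a random order, each from a random starting point. With probability $1/\ell$ a given vertex $v$ comes last in its cycle, and no neighbor of $v$ has to be chosen. This gives the exponent $1-1/\ell$. Otherwise, the expected proportion of unused neighbors of $v$ is roughly a uniform number $x\in[0,1]$, and $\int_0^1\log x\,dx=-1$ gives the factor $1/e$.

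The framework is not new. Averaging over a random order is the idea of Radhakrishnan's proof~\cite{Radhakrishnan}, which Cutler and Radcliffe~\cite{Cutler-Radcliffe} adapted to Theorem~\ref{thm:KL}. Its formulation through a sampling process is explained by Anari and Rezaei~\cite{Anari-Rezaei}. Generating the order by labels in $[0,1]$ and then applying Jensen's inequality follows Linial and Luria~\cite{Linial-Luria} and Luria~\cite{Luria}, and Lee himself uses this method for matchings in multigraphs~\cite[Section~5]{Lee}. The closest argument is Luria's bound for perfect matchings in regular hypergraphs with small codegrees~\cite{Luria}, which exposes a whole hyperedge at a time. What we add is to expose each cycle one vertex at a time from its own random starting point, so that every vertex is charged according to its own degree in $G$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and estimates one integral. Theorem~\ref{thm:main} is proved in Section~\ref{sec:factors}, and does not depend on the later sections. Section~\ref{sec:multigraph} treats multigraphs and Theorem~\ref{thm:edges}, and Section~\ref{sec:concluding} gives the counterexample to Lee's conjecture.

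\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, $d_G(v)$ is the degree of $v$ in $G$, and $C_\ell$ is the cycle on $\ell$ vertices, with $C_2=K_2$. The graph $k\cdot F$ consists of $k$ disjoint copies of $F$, and $\Emb(H;G)$ is the set of injective homomorphisms from $H$ to $G$. If $F$ is connected, then $k\cdot F$ has $k!\,|\Aut(F)|^k$ automorphisms. Hence, when $G$ has $k|V(F)|$ vertices,
\begin{equation}\label{eq:emb}
    \Nf(F;G)=\frac{|\Emb(k\cdot F;G)|}{k!\,|\Aut(F)|^k}.
\end{equation}

\subsection{An integral estimate}

Let $d\geq 0$ and $0<a\leq C$, and put $\delta=a/C$. For $x\in[0,1]$ we have $a+xd\leq (d+C)\max\{x,\delta\}$. Since $\int_0^1\log\max\{x,\delta\}\,dx=\delta-1$, it follows that
\begin{equation}\label{eq:integral}
    \int_0^1\log(a+xd)\,dx\leq \log\left(e^{a/C}\cdot\frac{d+C}{e}\right).
\end{equation}

\section{Kahn--Lov\'{a}sz theorem for \texorpdfstring{$F$}{F}-factors}\label{sec:factors}

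We state the bound for cycles, deduce Theorem~\ref{thm:main} from it, and then prove it.

\begin{theorem}\label{thm:cycle}
    Let $k\geq 1$ and $\ell\geq 2$ be integers and let $C\geq \ell$. Every graph $G$ on $k\ell$ vertices satisfies
    $$
        |\Emb(k\cdot C_\ell;G)|\leq k!\,\ell^k\prod_{v\in V(G)}\left(e^{\ell/C}\cdot\frac{d_G(v)+C}{e}\right)^{1-\frac{1}{\ell}}.
    $$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    There is no $F$-factor unless $n=k\ell$ for an integer $k$. As $C_\ell$ spans $F$, every embedding of $k\cdot F$ is an embedding of $k\cdot C_\ell$. Combining \eqref{eq:emb} with Theorem~\ref{thm:cycle} therefore gives \eqref{eq:main} with $e^{\ell(\ell-1)/C}$ in place of $1+\ve$. This suffices, because $\ell(\ell-1)/C\leq \ve/(1+\ve)\leq\log(1+\ve)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
    Cut each ordering of $V(G)$ into $k$ \emph{blocks} of $\ell$ consecutive vertices. We identify $\Emb(k\cdot C_\ell;G)$ with the set $\Omega$ of orderings in which every block, read cyclically, is a cycle of $G$. We may assume $\Omega\neq\emptyset$. For $\sigma\in\Omega$ and $v\in V(G)$, define the positive integer
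    $$
        R_v(\sigma)=
        \begin{cases}
            1 & \text{if $v$ is last in its block,}\\
            \text{the number of neighbors of $v$ that come after $v$ in $\sigma$} & \text{otherwise.}
        \end{cases}
    $$

    \medskip\noindent\emph{Step 1: a random greedy process.}
    Build an ordering from left to right. At the start of a block, place a uniformly random unused vertex. At any other position, place a uniformly random unused neighbor of the preceding vertex, and stop if there is none. The first vertices of the blocks are chosen from $k\ell,(k-1)\ell,\dots,\ell$ options, so a given $\sigma\in\Omega$ is produced with probability
    $$
        p(\sigma)=\frac{1}{k!\,\ell^k}\prod_{v\in V(G)}\frac{1}{R_v(\sigma)}.
    $$
    These probabilities sum to at most $1$, so by the AM--GM inequality their geometric mean is at most $1/|\Omega|$. In other words, for $\sigma$ chosen \emph{uniformly} from $\Omega$,
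    \begin{equation}\label{eq:greedy}
        \log|\Omega|\leq \log(k!\,\ell^k)+\sum_{v\in V(G)}\E[\log R_v(\sigma)].
    \end{equation}

    \medskip\noindent\emph{Step 2: shuffling the blocks.}
    We generate a uniform $\sigma$ as follows, making all choices independently. Take a uniform $\tau\in\Omega$. Rotate each block cyclically by a uniform element of $\mathbb{Z}_\ell$, give each block a uniform label in $[0,1]$, and sort the blocks by decreasing label. The resulting ordering $\sigma$ is uniform on $\Omega$, because any fixed rotation or permutation of the blocks is a bijection of $\Omega$.

    Fix a vertex $v$. With probability $1/\ell$ it is last in its block after the rotation, and then $\log R_v(\sigma)=0$. Otherwise, condition on $\tau$, on the rotations, and on the label $x$ of the block of $v$. Fewer than $\ell$ neighbors of $v$ lie in this block. Any other neighbor comes after $v$ exactly when its block has label below $x$, which has probability $x$. So the conditional expectation of $R_v(\sigma)$ is at most $\ell+x\,d_G(v)$. Since $x$ is uniform and independent of $\tau$ and the rotations, Jensen's inequality and \eqref{eq:integral} give
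    $$
        \E[\log R_v(\sigma)]\leq\left(1-\frac1\ell\right)\int_0^1\log\big(\ell+x\,d_G(v)\big)\,dx
        \leq\left(1-\frac1\ell\right)\log\left(e^{\ell/C}\cdot\frac{d_G(v)+C}{e}\right).
    $$
    Substituting this into \eqref{eq:greedy} proves the theorem.
\end{proof}

\section{Multigraph Kahn--Lov\'{a}sz theorem}\label{sec:multigraph}

For graphs spanned by two cycles, Lee needs a bound on perfect matchings in multigraphs, which he proves by a separate entropy argument~\cite[Theorem~5.1]{Lee}. The case $\ell=2$ of the proof above already supplies such a bound. Parallel edges are regarded as distinct, both in degrees and in matchings.

\begin{theorem}\label{thm:multigraph}
    Let $C\geq\mu\geq 1$, and let $M$ be a loopless multigraph on $2k$ vertices with all edge multiplicities at most $\mu$. Then
    $$
        \Nf(K_2;M)\leq\prod_{v\in V(M)}\left(e^{\mu/C}\cdot\frac{d_M(v)+C}{e}\right)^{\frac12}.
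    $$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:multigraph}]
    Let $\Omega$ be the set of sequences of $k$ oriented edges that form a perfect matching, so that $|\Omega|=k!\,2^k\Nf(K_2;M)$. Each $\sigma\in\Omega$ orders $V(M)$ in blocks of size two. Let $R_v(\sigma)$ be $1$ if $v$ is last in its block, and the number of edges from $v$ to later vertices otherwise.

    In Step~1, complete each block along a uniformly random edge from its first vertex to an unused vertex. Then \eqref{eq:greedy} holds with $\ell=2$. In Step~2, the nontrivial rotation of a block reverses its edge. At most $\mu$ edges at $v$ stay inside its block, so the conditional expectation of $R_v(\sigma)$ is at most $\mu+x\,d_M(v)$. We finish as before, using \eqref{eq:integral} with $a=\mu$.
\end{proof}

The contraction of cycles in the next proof is Lee's idea~\cite[Section~5]{Lee}.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
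    We may assume that $f$ divides $n$, and we put $k=n/f$. Let $\ell\in\{f,f/2\}$ be the length of the spanning cycle or cycles, and put $r=n/\ell$. Choose first $C\geq\ell$ and then $K$ so large that $m\geq Kn$ implies
    $$
        B:=e^{\ell/C}\cdot\frac{2m/n+C}{e}\leq(1+\ve)\frac{2m}{en}.
    $$
    By \eqref{eq:emb}, it suffices to show that $|\Emb(k\cdot F;G)|\leq k!\,f^kB^{n-k}$. View $\Omega=\Emb(r\cdot C_\ell;G)$ as a set of orderings, as in Section~\ref{sec:factors}. Theorem~\ref{thm:cycle} and the AM--GM inequality give $|\Omega|\leq r!\,\ell^rB^{n-r}$, which settles the case $\ell=f$.

    Now let $\ell=f/2$, so that $r=2k$. Rotations and permutations of the blocks split $\Omega$ into orbits of size $r!\,\ell^r$, so there are at most $B^{n-2k}$ orbits. Given an orbit, form a multigraph $M$ from $G$ by contracting each block to a vertex and deleting loops. Its multiplicities are at most $\ell^2$ and its average degree is at most $2\ell m/n$. Apply Theorem~\ref{thm:multigraph} with $\mu=\ell^2$ and with $\ell C$ in place of $C$. By the AM--GM inequality, $M$ has at most $(\ell B)^k$ perfect matchings.

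    As $F$ is connected, some edge joins its two cycles. List $V(F)$ by going around the two cycles in turn, starting each at an end of this edge. An embedding of $k\cdot F$ then becomes a member of $\Omega$ in which the first vertices of blocks $2i-1$ and $2i$ are adjacent for $i=1,\dots,k$. Within its orbit, it is determined by this sequence of $k$ oriented edges, which form a perfect matching of $M$. Hence
    \[
        |\Emb(k\cdot F;G)|\leq B^{n-2k}\cdot k!\,2^k(\ell B)^k=k!\,f^kB^{n-k}.\qedhere
    \]
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Our proof uses the spanning cycle of $F$ to rotate the blocks, which spreads the choices evenly over the vertices. Lee~\cite[Conjecture~6.2]{Lee} conjectured that \eqref{eq:main} holds, for some $C=C(F,\ve)$, whenever $F$ is connected and has a perfect fractional matching. Even a perfect matching turns out not to be enough.

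\begin{proposition}\label{prop:counterexample}
    There is a tree $F$ on $\ell=12$ vertices with a perfect matching such that, for $\ve=1/3$ and every $C>0$, some graph $G$ violates \eqref{eq:main}.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:counterexample}]
    Let $F$ have the edges $aa'$, $ab_i$ and $b_ib_i'$ for $1\leq i\leq 5$. The edges $aa'$ and $b_ib_i'$ form a perfect matching, $|\Aut(F)|=120$, and the product of the degrees of $F$ is $6\cdot 2^5=192$. Obtain $G$ by replacing the vertices of $F$ with independent sets $A,A',B_i,B_i'$ of size $t$, and its edges with complete bipartite graphs.

    We get an $F$-factor by matching $A$ to $A'$, matching each $B_i$ to $B_i'$, and dividing $B_1\cup\dots\cup B_5$ among the vertices of $A$, five to each. Different choices give different factors. Since $s!\geq(s/e)^s$,
    $$
        \Nf(F;G)^{1/t}\geq\left((t!)^6\,\frac{(5t)!}{120^t}\right)^{1/t}\geq\frac{3125}{120}\left(\frac te\right)^{11}.
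    $$
    For fixed $C$ and $t\to\infty$, the $t$-th root of the right-hand side of \eqref{eq:main} is
    $$
        (1+o(1))\cdot\frac43\cdot\frac{12}{120}\cdot192^{11/12}\left(\frac te\right)^{11}.
    $$
    As $\frac43\cdot12\cdot192=3072<3125$, inequality \eqref{eq:main} fails for large $t$.
\end{proof}

It would be interesting to know exactly which connected graphs $F$ satisfy \eqref{eq:main} for every $\ve>0$ and a suitable $C(F,\ve)$.

\end{document}
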